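\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Pr{\mathbb P}\def\Ex{\mathbb E}
\def\St{\mathbb S}\def\Lx{\mathbb L}\def\Mx{\mathbb M}\def\Dm{\mathbb D}
\def\ups{\upsilon}\def\Lam{\Lambda}\def\g{\gamma}\def\og{\overline\gamma}
\def\e{\varepsilon}\def\om{\omega}\def\p{\partial}\def\cB{\mathcal B}
\def\Int{\operatorname{Int}}\def\dist{\operatorname{dist}}
\def\head#1{\bigskip\noindent{\bf #1}}
\def\QED{\hfill$\blacksquare$}\def\END{\hfill$\blacktriangle$}

\begin{document}
\title{Stable types in the WR model\\ with any number of particle types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Widom--Rowlinson model in $\R^d$, $d\ge2$, with $q$ particle types, arbitrary hard-core diameters and large equal fugacities. For every $q$ we give a variational criterion which, barring ties, identifies the pure phases. For $q\le4$ we obtain the complete answer; it removes the triangle inequality from a theorem of Mazel, Suhov and Stuhl and corrects that theorem for $q=4$. For general $q$ no computable rule exists in the plane: the number of pure phases is undecidable, and phases unrelated by any symmetry can coexist at all large fugacities.
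\end{abstract}

\section{Introduction}

{\bf 1.1. Preliminaries.} In the $q$-type Widom--Rowlinson (WR) model \cite{WR,RL}, particles of types $i\ne j$ in $\R^d$ must be more than $D(i,j)=D(j,i)>0$ apart, and particles of equal type do not interact. We give all types the same large fugacity $z$ and ask which of them are {\it stable}, that is, generate a pure phase.

When all diameters coincide, every type is stable; see \cite{R,CCK,GH}. For unequal diameters, Bricmont, Kuroda and Lebowitz \cite{BKL} constructed the phase diagram in the space of fugacity vectors by means of the Pirogov--Sinai theory (PST) \cite{PS,Z}. Their construction does not locate the point $(z,\dots,z)$ in this diagram. That problem was taken up by Mazel, Suhov and Stuhl \cite{MSS}, using dominant ground states \cite{BS}.

Their answer is as follows. List the numbers $D(i,k)$, $k\ne i$, in non-decreasing order, and let $\Lx$ be the set of types $i$ whose list is lexicographically smallest. Theorem 1.1 of \cite{MSS} states that for $q\le4$, under the strict triangle inequality for $D$, the stable types are the elements of $\Lx$. Remark 1.3 there asserts that for $q\ge5$ the stable types still lie in $\Lx$, and leaves their identification open. A lattice version is discussed in \cite{MSSZ}, together with a five-type example decided by paths of two edges. We know of no later progress.

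The present paper treats all $q$ and assumes no triangle inequality. The idea is to erase the types of the particles and count the ways to restore them, as in the random-cluster representations of \cite{CCK,GH}. Two types are then compared on the configuration of least vacant volume that tells them apart (Theorem 1.1). This yields the full classification for $q\le4$, which differs from $\Lx$ on an explicit set of diameters (Theorem 1.2), and the sharp range of diameter ratios in which stable types must lie in $\Lx$ (Theorem 1.3).

One would like a computable rule for all $q$. Theorem 1.4 shows that in the plane there is none. It rests on the theorem of Man\v cinska and Roberson \cite{MR} on planar homomorphism counts and on undecidability results from \cite{A,Sl}. For an earlier use of these results, in counting complexity, see \cite{CMY}; for uncomputable phase diagrams of quantum Hamiltonians, see \cite{BCW}.

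\head{1.2. The model and the statement of results.} Fix $d\ge2$, $q\ge2$ and a collection $\Dm=\{D(i,j),\,i\ne j\}$ of positive diameters, with minimum $a$ and maximum $b$. Put $D(i,i)=0$. A {\it symmetry} is a permutation of the types preserving $D$. We write $\ups$ for volume, $B(P,r)$ for an open ball, and $\om=\ups(B(0,1))$.

A {\it colouring} of $A\subset\R^d$ is a map $\sigma:A\to\{1,\dots,q\}$ such that
\[|\xi-\xi'|>D(\sigma(\xi),\sigma(\xi'))\quad\text{for all distinct }\xi,\xi'\in A.\]
We use the words colour and type interchangeably. Let $X$ be a Poisson process of intensity $z$, with law $\Pr$ and expectation $\Ex$. The Gibbs distribution in a bounded region is proportional to $\Pr(dX)$ times the counting measure on the colourings of $X$ compatible with the boundary condition. This is the same as conditioning $q$ independent Poisson processes on the hard-core constraints. DLR measures are defined as usual, and a {\it pure phase} is a shift-invariant ergodic DLR measure. By $\mu_\Lam(\cdot\|i)$ we denote the Gibbs distribution in a box $\Lam$ whose boundary layer is densely filled with type $i$; see sub-Section 2.2.

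A {\it test set} is a closed set $A\subset\R^d$ with bounded complement. Its {\it cost} is $\ups(A^c)$. Joining points of $A$ at distance at most $a$ splits $A$ into finitely many closed {\it clusters}: one unbounded {\it sea} and some {\it islands}. Every colouring is constant on clusters. Let $N_i(A)\ge1$ be the number of colourings of $A$ in which the sea has colour $i$, and set
\begin{equation}
E(i,j)=\inf\{\ups(A^c):\ N_i(A)>N_j(A)\},\qquad\inf\varnothing=\infty.
\end{equation}
Write $i\succ j$ if $E(i,j)<E(j,i)$, and $i\approx j$ if $N_i=N_j$ on all test sets. Let $\Mx$ be the set of types $j$ for which there is no $i\succ j$.

\head{Theorem 1.1.} {\sl Let $d\ge2$, $q\ge2$ and $\Dm$ be arbitrary.

{\rm(I)} There is $C=C(d,a,b)$ such that for $z\ge C\log q$ there is a non-empty set $\St(z)$ of types, a union of $\approx$-classes, with the following properties. For $i\in\St(z)$ the limit $\mu(\cdot\|i)=\lim_{\Lam\nearrow\R^d}\mu_\Lam(\cdot\|i)$ exists and is an exponentially mixing pure phase. These phases are distinct, and every shift-periodic DLR measure is a convex combination of them.

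{\rm(II)} For $z\ge z_0(d,\Dm)$ we have $\St(z)\subseteq\Mx$. Moreover, $\St(z)=\Mx$ unless there is a tie, that is, a pair $i,j\in\Mx$ with $E(i,j)=E(j,i)<\infty$.

{\rm(III)} If $d\ge3$, then $i\approx j$ if and only if a symmetry maps $i$ to $j$.}

\bigskip
Assertion (I) is PST in the spirit of \cite{BKL,Z}; the new content is in (II) and (III). To state the explicit results, let $V(s,x;y)$ be the volume of the union of two balls with radii $s,x$ and centres at distance $y$. Call a four-type collection {\it exceptional} if the types can be numbered so that
\begin{equation}\label{exc}
\begin{gathered}
D(1,3)=D(2,4)=x,\qquad D(1,2)=s\le D(3,4),\\
\max(s,x)<D(1,4)=y<D(2,3),\qquad V(s,x;y)\le\om y^d.
\end{gathered}
\end{equation}

\head{Theorem 1.2.} {\sl Let $q\le4$, let $\Dm$ be arbitrary, and let $z\ge z_0(d,\Dm)$.

{\rm(I)} If $\Dm$ is not exceptional, then $\St(z)=\Lx$.

{\rm(II)} Suppose \eqref{exc} holds. If $D(1,2)<D(3,4)$, then $\St(z)=\{2\}$, whereas $\Lx=\{1\}$. If $D(1,2)=D(3,4)$, then $\St(z)=\{2,3\}$, whereas $\Lx=\{1,4\}$.}

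\head{Remark 1.1.} The collection
\[D(1,2)=D(1,3)=D(2,4)=4,\quad D(1,4)=6,\quad D(2,3)=D(3,4)=7\]
satisfies the strict triangle inequality. It is exceptional for every $d\ge2$, since $2\cdot4^d<6^d$. Thus Theorem 1.1 of \cite{MSS} is false as stated. To see why, start from $D(1,4)=7$, when types 1 and 2 are symmetric, and lower this diameter to 6. The new configurations are those with particles of types 1 and 4 at distance in $(6,7]$. In a sea of type 1 they require a hole of radius 6. In a sea of type 2, two holes of radius 4 suffice, which is cheaper. The step of \cite{MSS} that is affected is inequality (3.27), where contours containing two different minority types have to be taken into account.\END

\head{Theorem 1.3.} {\sl Let $q$ be arbitrary and $z\ge z_0(d,\Dm)$. Define $\kappa$ by $\om\kappa^d=V(1,1;1)$, so that $\kappa\approx1.268$ for $d=2$.

{\rm(I)} If the diameters $D(i,j)$, $i<j$, are pairwise distinct, then $\St(z)=\Lx$.

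{\rm(II)} If $b\le\kappa a$, then $\St(z)\subseteq\Lx$. The constant is sharp: for every $\kappa'>\kappa$ there is a collection with $q=6$ and $b<\kappa'a$ which satisfies the strict triangle inequality and has $\St(z)\cap\Lx=\varnothing$.}

\bigskip
For finite graphs let $\hom(J,G)$ be the number of homomorphisms $J\to G$. We use three known facts about simple graphs $G,H$.
\begin{description}
\item[(F1)] $G$ and $H$ are isomorphic if and only if $\hom(J,G)=\hom(J,H)$ for all $J$ \cite{L}.
\item[(F2)] They are {\it quantum isomorphic} (in the commuting operator sense) if and only if this equality holds for all planar $J$ \cite{MR}. The reader may take this as the definition.
\item[(F3)] Quantum isomorphism is undecidable, and there are non-isomorphic, quantum isomorphic graphs on 24 vertices \cite{A}.
\end{description}

\head{Theorem 1.4.} {\sl From two simple graphs $G,H$ with $n\ge1$ vertices each, one can explicitly construct a collection $\Dm(G,H)$ with $q=4n^2+2$ and all diameters in $\{3,4\}$ such that, for all $z\ge C(d,3,4)\log q$,
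\[\St(z)=\begin{cases}\{1,2\},&\text{if $d=2$ and $G,H$ are quantum isomorphic},\\
\{1,2\},&\text{if $d\ge3$ and $G,H$ are isomorphic},\\
\{1\},&\text{otherwise}.\end{cases}\]
Consequently, for $d=2$:

{\rm(I)} No algorithm decides, given a collection with diameters in $\{3,4\}$, whether the model has one or two pure phases for large $z$.

{\rm(II)} There is a collection with $q=2306$ which has exactly two stable types for all large $z$, although no symmetry maps one to the other.}

\head{Remark 1.2.} For $q\le4$ we resolve all ties; this takes a comparison of prefactors when $V(s,x;y)=\om y^d$. For $q\ge5$ we do not resolve ties in general. In their presence we do not know whether $\St(z)$ is eventually constant. We also do not know whether the problem is decidable for $d\ge3$.\END

\bigskip
Assertions (I), (II) and (III) of Theorem 1.1 are proved in Sections 2, 3 and 5, respectively. Section 4 contains the proofs of Theorems 1.2 and 1.3, and Section 5 that of Theorem 1.4. The facts we need about polymer expansions are collected in Section 6.

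\section{Contours and pure phases}

In this section we set up a contour representation and prove Theorem 1.1(I). The method is that of \cite{Z}; see also \cite[Chapter 7]{FV}. We give the details because our contours are attached to uncoloured configurations and must work without the triangle inequality.

\head{2.1. Blocks and contours.} After a dilation we may assume $b\le1/4$. Partition $\R^d$ into unit cubes, called {\it blocks} and identified with points of $\Z^d$. Divide each block into $m^d$ cubic {\it cells} of diameter at most $a/2$. Blocks are {\it adjacent} if their closures meet, and connectedness refers to this adjacency. Only equal or adjacent blocks interact.

A block is {\it full} if each of its cells meets $X$. This has probability $p\ge1-m^de^{-z/m^d}$. In any colouring, a connected set of full blocks carries a single colour. A block is {\it correct} if it and all adjacent blocks are full. The {\it contours} of $X$ are the connected components of the set of blocks that are not correct.

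For a finite $W\subset\Z^d$, let $|W|$ be its cardinality and $\p W$ the set of its blocks adjacent to $W^c$. A {\it box} is a finite set $\Lam$ with connected complement. Its {\it collar} consists of the blocks of $\Lam$ within two steps of $\Lam^c$.

An abstract contour is any finite connected set $\g$. The finite components $I$ of $\g^c$ are boxes. Their union is $\Int\g$, and $\og=\g\cup\Int\g$ is the {\it hull}. Note that $\sum_I|\p I|\le3^d|\g|$ and $|\og|\le|\g|^d$. Two contours are {\it compatible} if they are disjoint and not adjacent. In a compatible family, a contour is {\it external} if it lies in the interior of no other.

We use the following fact \cite[Lemma 2]{T}: if $W$ is connected and $W'$ is a component of $W^c$, then the blocks of $W'$ adjacent to $W$ form a connected set. It implies that the correct blocks along a contour have a single colour in each component of its complement.

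\head{2.2. Partition functions.} For a box $\Lam$, let $X_\Lam$ be the test set formed by $X\cap\Lam$ and the closure of $\Lam^c$. When working in $\Lam$ we regard all blocks outside $\Lam$ as full. Put
\[Z_i(\Lam)=p^{-|\Lam|}\,\Ex\big[N_i(X_\Lam);\ \text{the collar of $\Lam$ is full}\big].\]
The corresponding distribution of coloured configurations is $\mu_\Lam(\cdot\|i)$. Let $\cB_\g$ be the event that $\g$ is a contour of $X\cap\og$, and put
\begin{equation}
K_i(\g)=p^{-|\og|}\,\Ex\big[N_i(X_{\og});\ \cB_\g\big].
\end{equation}
If the collar is full, all blocks outside the hulls of the external contours are full and have the colour of the sea. Hence
\begin{equation}\label{ext}
N_i(X_\Lam)=\prod_{\g\ \rm external}N_i(X_{\og}),\qquad
Z_i(\Lam)=\sum_\Gamma\prod_{\g\in\Gamma}K_i(\g),
\end{equation}
where $\Gamma$ runs over compatible families of mutually external contours in $\Lam\setminus\p\Lam$.

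The event $\cB_\g$ says two things: $\g$ is the union of the cubes of side 3 centred at its non-full blocks, and the collar of each interior component $I$ is full. Two adjacent blocks, one in $\g$ and one outside, are then both full, so their interaction only forces equal colours. Denoting by $\ell(I)$ the colour of the collar of $I$, we get
\begin{equation}\label{rec}
K_i(\g)=\sum_\ell\rho_i(\g,\ell)\prod_IZ_{\ell(I)}(I).
\end{equation}
Here $p^{|\g|}\rho_i(\g,\ell)$ is the expected number of colourings of $X\cap\g$ with boundary colours $i,\ell$, on the event that the first of the two conditions holds. There are at most $q^{m^d|\g|}$ colourings, and at least $3^{-d}|\g|$ blocks are not full. So, for $z\ge C\log q$,
\begin{equation}\label{pei}
\sum_\ell\rho_i(\g,\ell)\le\big(2p^{-1}q^{m^d}(1-p)^{3^{-d}}\big)^{|\g|}\le e^{-\tau|\g|},\qquad\tau=8cz,
\end{equation}
with $c=(3m)^{-d}/16$. We choose $C$ so that $\tau$ exceeds a large constant $\tau_0(d)$.

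For weights $w$ and a finite set $W$, let $\Xi(W;w)$ be the sum of $\prod w(\g)$ over compatible families in $W\setminus\p W$. Define
\[w_i(\g)=K_i(\g)\Big/\prod_IZ_i(I),\qquad w_i'(\g)=\min\big(w_i(\g),e^{-\tau|\g|/2}\big).\]
Iterating \eqref{ext} gives $Z_i(\Lam)=\Xi(\Lam;w_i)$. With the free energy $f(\cdot)$ from Theorem 6.1, set
\[f_i=f(w_i'),\qquad f=\max_if_i,\qquad\St(z)=\{i:\ f_i=f\}.\]
Then $0\le f_i\le e^{-\tau/4}$, and
\begin{equation}\label{low}
Z_i(\Lam)\ge e^{f_i|\Lam|-|\p\Lam|}.
\end{equation}
If $i\approx j$, then $w_i=w_j$. So $\St(z)$ is a union of $\approx$-classes.

\head{2.3. An upper bound for all types.} Call a finite set $W$ {\it sealed} in a coloured configuration if every block of $\p W$ is correct and has a colour from $\St(z)$. Let $U$ be the number of blocks of $\Lam$ lying in no sealed subset of $\Lam$. Let $\eta$ be the minimum of $(f-f_j)/2$ over $j\notin\St(z)$, or $\eta=1$ if there is no such $j$. Define $\widetilde Z_j(\Lam)\ge Z_j(\Lam)$ by giving each coloured configuration the extra weight $e^{\eta U}$.

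\head{Lemma 2.1.} {\sl For every type $j$ and box $\Lam$ we have $\widetilde Z_j(\Lam)\le e^{f|\Lam|+2|\p\Lam|}$. Moreover, $w_j(\g)=w_j'(\g)$ whenever $(f-f_j)|\og|\le1$.}

\head{Proof of Lemma 2.1.} We use induction on $|\Lam|$. Put $\alpha=f-f_j$, and call $\g$ {\it small} if $\alpha|\og|\le1$ and {\it large} otherwise. For $\g$ in $\Lam\setminus\p\Lam$, the inductive hypothesis and \eqref{rec}--\eqref{low} give
\[w_j(\g)\le\exp\big(-(\tau-3^{d+1})|\g|+\alpha|\Int\g|\big).\]
So $w_j=w_j'$ on small contours. If $\alpha=0$, all contours are small and $U=0$, and the claim follows from \eqref{A1}.

Let $\alpha>0$. Fix the family $\Gamma$ of large external contours, and let $R$ be $\Lam$ minus their hulls. The other external contours, and all contours inside them, are small. Their total weight is at most $\Xi(R;w_j')\le e^{f_j|R|+|\p R|}$, where $|\p R|\le|\p\Lam|+3^d\sum_\Gamma|\g|$. Also, $U$ is at most $|R|+\sum_\Gamma|\g|$ plus the values of $U$ in the interior components of the contours of $\Gamma$. Applying the inductive hypothesis in these components,
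\begin{equation}\label{ind}
\widetilde Z_j(\Lam)\le e^{f|\Lam|+|\p\Lam|}\sum_\Gamma e^{-\alpha|R|/2}\prod_{\g\in\Gamma}e^{-(\tau-3^{d+1}-1)|\g|}.
\end{equation}
Let $\widehat w(\g)=e^{-\tau|\g|/2}$ for large $\g$ and $\widehat w(\g)=0$ for small $\g$. Large contours have $\alpha|\g|^d>1$, so $g=f(\widehat w)\le\alpha/2$ by \eqref{A0} and \eqref{A1}. Using \eqref{A1} again,
\[e^{-\alpha|R|/2}\le e^{-g|\Lam|}\prod_{\g\in\Gamma}e^{g|\og|}\le e^{-g|\Lam|}\prod_{\g\in\Gamma}\Big(e^{(3^d+1)|\g|}\prod_I\Xi(I;\widehat w)\Big).\]
Hence the sum in \eqref{ind} is at most $e^{-g|\Lam|}\Xi(\Lam;\widehat w)\le e^{|\p\Lam|}$.\QED

\head{2.4. Proof of Theorem 1.1(I).} Let $i\in\St(z)$, so that $w_i=w_i'$. Under $\mu_\Lam(\cdot\|i)$ the external contours are distributed as in the polymer model with weights $w_i$. Given them, the configurations in their hulls and in the remaining blocks of $\Lam\setminus\p\Lam$ are independent, with laws not depending on $\Lam$. By Theorem 6.1(b), $\mu_\Lam(\cdot\|i)$ converges, in total variation on bounded regions and along arbitrary boxes, to a $\Z^d$-invariant, exponentially mixing measure $\mu(\cdot\|i)$. The limit is a DLR measure because the interaction has finite range. By \eqref{A0}, a given block is correct and of colour $i$ with probability greater than $1/2$. So these measures are distinct.

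Next let $\mu$ be any $\Z^d$-invariant DLR measure. We show that almost surely every block lies in a sealed set. Let $\Lam$ be a cube of side $L$, and let $U'$ count the blocks of $\Lam$ lying in no sealed set. Take the configuration in $\Lam$ and surround it by one empty layer of blocks and then two full layers of a stable colour $i$. This creates a single external contour $\g_0$, which contains the empty layer. We have $U'\le U'':=|\g_0|+\sum_IU(I)$, where $U(I)$ is the value of $U$ in the interior component $I$. By \eqref{rec}, \eqref{pei} and Lemma 2.1,
\[p^{-|\Lam|}\,\Ex\sum_\sigma e^{\eta U''}\le e^{C'L^{d-1}}\sum_{\g_0}e^{fL^d-(\tau-2\cdot3^d-1)|\g_0|}\le e^{fL^d+C'L^{d-1}},\]
where $\sigma$ runs over the colourings of $X\cap\Lam$, and $C'$ may depend on $z$.

For any boundary condition, the partition function in $\Lam$ is at least $p^{|\Lam|}e^{fL^d-C'L^{d-1}}$: leave $\p\Lam$ empty and apply \eqref{low} inside. The DLR equation and Jensen's inequality give $\eta\int U'\,d\mu\le2C'L^{d-1}$. By invariance, $\int U'\,d\mu$ is $L^d$ times the probability that a given block lies in no sealed set. So that probability is zero.

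Unions of finitely many sealed sets are sealed, as are components of sealed sets and sets obtained by filling their holes. Fix a cube $\Lam_0$. With probability tending to 1 as $L\to\infty$, the largest sealed subset of the centred cube $\Lam$ has a component $W\supset\Lam_0$. This component is a box, and $\p W$ is connected, so it has a single colour $i\in\St(z)$. The event that $W$ and $i$ take given values is the intersection of an event outside $W$ with the event that the collar of $W$ is full and of colour $i$. On it, the adjacent blocks outside $W$ also have colour $i$. The conditional law in $W$ is therefore $\mu_W(\cdot\|i)$. Letting $L\to\infty$ and then $\Lam_0\nearrow\R^d$, we see that $\mu$ is a convex combination of the measures $\mu(\cdot\|i)$. This paragraph did not use invariance.

A translate of $\mu(\cdot\|i)$ by a vector in $[0,1)^d$ is a $\Z^d$-ergodic DLR measure, so it equals some $\mu(\cdot\|k)$. Under this translate, with probability greater than $1/2$, a given block contains only colour $i$. Hence $k=i$, which proves $\R^d$-invariance. Finally, let $\mu$ be periodic under any lattice. Its average over a period cell is $\R^d$-invariant. So under some translate of $\mu$, almost surely every block lies in a sealed set. That translate, and hence $\mu$, is a convex combination of the $\mu(\cdot\|i)$.\QED

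\section{Comparison of free energies}

Here we relate the differences $f_i-f_j$ to the costs $E(i,j)$. Throughout, $\Dm$ is fixed and asymptotic notation refers to $z\to\infty$.

\head{3.1. Probabilities and costs.} Call a test set $A\supseteq X_\Lam$ a {\it completion} of $X_\Lam$ if every colouring of $X_\Lam$ extends uniquely to $A$. In that case $N_k(A)=N_k(X_\Lam)$ for all $k$.

\head{Lemma 3.1.} {\sl Fix a box $\Lam$ and $E<\infty$. Let $\mathcal F$ be an event on which every completion of $X_\Lam$ has cost at least $E$. Then $\Pr(\mathcal F)\le e^{-zE+o(z)}$.}

\head{Proof of Lemma 3.1.} Say that a point $\xi$ is {\it screened} by a test set $Y$ if, for some $\delta<a/6$, every point within $2\delta$ of $\xi$ is at distance less than $\delta$ from $Y$. The screened points form an open set. For a screened $\xi$ and any $\zeta\in\R^d$ there is $\xi'\in Y$ with
\[|\xi'-\xi|<a/2,\qquad|\xi'-\zeta|\le\max(|\xi-\zeta|,a/6).\]
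Indeed, take $\xi'$ within $\delta$ of the point of $\overline{B(\xi,2\delta)}$ nearest to $\zeta$.

Given a colouring of $Y$, give each screened point the common colour of the points of $Y$ within $a/2$ of it. For any two points of the enlarged set, the display yields two points of $Y$ with the same colours whose distance is no greater, or is at most $a/6$. So the extension is a colouring, and it is the only one. Thus adding a compact set of screened points to $X_\Lam$ gives a completion. On $\mathcal F$, the unscreened points of $\Lam$ therefore have volume at least $E$.

The closed sets containing $\Lam^c$ form a compact space in the Hausdorff metric. Let $F$ be a limit of sets $Y_n=X_\Lam$ arising from $\mathcal F$. If $\xi$ is a Lebesgue density point of $F$, then for small $\delta$ every ball of radius $\delta/2$ centred within $2\delta$ of $\xi$ meets $F$. So $\xi$ is screened by $Y_n$ for all large $n$. Fatou's lemma gives $\ups(F^c)\ge E$.

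Fix $\e>0$. For small $\delta$, the points at distance at least $\delta$ from $F$ have volume at least $E-\e$. So $X_\Lam$ is at Hausdorff distance less than $\delta$ from $F$ with probability at most $e^{-z(E-\e)}$. Finitely many such neighbourhoods cover the compact set of limits.\QED

\head{Lemma 3.2.} {\sl For every test set $A$ there is a cube $\Lam$ such that the event
\[\{\text{the collar of $\Lam$ is full, and }N_k(X_\Lam)=N_k(A)\text{ for all }k\}\]
has probability at least $(1-o(1))e^{-z\ups(A^c)}$. This probability is positive for every $z$.}

\head{Proof of Lemma 3.2.} The numbers $N_k(A)$ depend only on which of the inequalities $\dist(A',A'')>D(k,l)$ hold between clusters $A',A''$. Choose $\lambda<1$ close to 1, and then $\delta\le(1-\lambda)a/2$, so that all those which hold survive when distances are multiplied by $\lambda$ and then decreased by $2\delta$. We have $\lambda r+2\delta\le r$ for $r\ge a$. Hence a test set within Hausdorff distance $\delta$ of $\lambda A$ has clusters corresponding to those of $A$, and they satisfy exactly the same inequalities.

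Take $\Lam$ so large that its collar and its complement lie in $\lambda A$. Divide the cells into cubes of diameter at most $\delta$, and require $X$ to meet exactly those cubes that meet $\lambda A$. The cubes left empty have total volume at most $\ups(A^c)$.\QED

\head{3.2. The leading term of $f_i-f_j$.} Below, $\sum_{[\g]}^n$ denotes a sum over translation classes of contours with $|\g|\le n$, and $c$ is the constant in \eqref{pei}.

\head{Lemma 3.3.} {\sl Let $E$ be finite, with $0\le E\le\min(E(i,j),E(j,i))$. For every fixed $n\ge1+E/c$,
\[f_i-f_j=\sum\nolimits_{[\g]}^n\big(K_i(\g)-K_j(\g)\big)+O\big(e^{-(E+c)z}\big).\]}

\head{Proof of Lemma 3.3.} Apply \eqref{A2} to $w_i'$ and $w_j'$. Contours with $|\g|>n$ contribute $O(e^{-\tau n/4})=O(e^{-(E+c)z})$. For $|\g|\le n$ and large $z$ there is no truncation, by Lemma 2.1.

In a fixed box the numbers $N_k$ are bounded. By Lemma 3.1, both $K_i(\g)-K_j(\g)$ and $Z_i(I)-Z_j(I)$ are therefore at most $e^{-zE+o(z)}$ in absolute value. Also, $K_k(\g)$ and $Z_k(I)-1$ are $O(e^{-4cz})$ for every $k$. It follows that
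\[w_i(\g)-w_j(\g)=K_i(\g)-K_j(\g)+O\big(e^{-(E+c)z}\big).\]
The error term in \eqref{A2} carries the factor $e^{-\tau/4}=e^{-2cz}$, so it is also $O(e^{-(E+c)z})$.\QED

\head{Proof of Theorem 1.1(II).} Let $i\succ j$ and $E=E(i,j)$. Choose $0<\e<c$ with $E+2\e\le E(j,i)$, and a test set of cost at most $E+\e$ on which $N_i>N_j$. Let $\Lam$ be the cube from Lemma 3.2, and apply Lemma 3.3 with $n\ge|\Lam|$.

On the event of Lemma 3.2, by \eqref{ext}, some external contour $\g\subset\Lam$ has $N_i(X_{\og})>N_j(X_{\og})$. So the positive parts of $N_i-N_j$ contribute at least a constant times $e^{-(E+\e)z}$ to the sum in Lemma 3.3. By Lemma 3.1, the negative parts contribute at most $e^{-(E+2\e)z+o(z)}$. Hence $f_i>f_j$ for large $z$, and $\St(z)\subseteq\Mx$.

Any $i,j\in\Mx$ have $E(i,j)=E(j,i)$. If there is no tie, this value is infinite, so $i\approx j$. Then $\St(z)=\Mx$, since $\St(z)$ is a non-empty union of $\approx$-classes.\QED

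\bigskip
If $N_i-N_j$ has a constant sign, the threshold of Theorem 1.1(I) already suffices.

\head{Lemma 3.4.} {\sl Let $z\ge C\log q$. If $N_i\ge N_j$ on all test sets and $i\not\approx j$, then $j\notin\St(z)$.}

\head{Proof of Lemma 3.4.} We have $K_i\ge K_j$ for all contours. By Lemma 3.2 and \eqref{ext}, some $\g$ has $K_i(\g)=\theta K_j(\g)>0$ with $\theta>1$. Suppose $j\in\St(z)$. For a large cube $\Lam$, let $M$ count the external contours that are translates of $\g$. By Lemma 2.1, \eqref{low}, \eqref{ext} and Jensen's inequality,
\[e^{3|\p\Lam|}\ge Z_i(\Lam)/Z_j(\Lam)\ge\theta^{\int M\,d\mu_\Lam(\cdot\|j)}.\]
A given translate of $\g$ in $\Lam\setminus\p\Lam$ is an external contour with probability at least $w_j(\g)\prod(1+w_j(\g'))^{-1}$. The product runs over the contours $\g'$ that surround it or are incompatible with it, and is bounded below by \eqref{A0}. So the mean of $M$ is of order $|\Lam|$, a contradiction.\QED

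\section{Explicit identification of the stable types}

We now estimate costs and prove Theorems 1.2 and 1.3. By Section 3, $i\succ j$ implies that $j$ is unstable for large $z$.

\head{4.1. Two lower bounds for the cost.} The first bound is isoperimetric. The second is obtained by slicing.

\head{Lemma 4.1.} {\sl Let a test set $A$ be partitioned into non-empty unions of clusters $A_k$. Let $h_k\ge0$ satisfy $|h_k-h_l|\le\dist(A_k,A_l)$, with $h_k=0$ for the part containing the sea. Put $\varphi(\xi)=\min_k(h_k+\dist(\xi,A_k))$. Then
\begin{equation}\label{iso}
\ups(A^c)\ge d\,\om^{1/d}\int_0^\infty\ups(\varphi>\lambda)^{1-1/d}\,d\lambda.
\end{equation}
For $P\in A_k$ the set $\{\varphi>\lambda\}$ contains $B(P,h_k-\lambda)$. In particular, $\ups(A^c)\ge\om h_k^d$.}

\head{Proof of Lemma 4.1.} The function $\varphi$ is 1-Lipschitz, has compact support, and equals $h_k$ on $A_k$. So $\nabla\varphi=0$ almost everywhere on $A$, and $\ups(A^c)\ge\int|\nabla\varphi|$. The coarea formula and the isoperimetric inequality give \eqref{iso}. The remaining claims follow from the Lipschitz bound.\QED

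\bigskip
When the $A_k$ are the colour classes of a colouring, it is enough that $|h_k-h_l|\le D(k,l)$. For a sea of colour $i$ one may take $h_k=\overline D(i,k)$, where $\overline D$ is the shortest-path metric generated by $D$.

\head{Lemma 4.2.} {\sl Let a test set be partitioned into closed sets $A_0,A',A''$, with $A',A''$ non-empty and bounded. Suppose $\dist(A',A_0)\ge s$, $\dist(A'',A_0)\ge x$ and $\dist(A',A'')\ge y\ge\max(s,x)$. Then its cost is at least $V(s,x;y)$.}

\head{Proof of Lemma 4.2.} Take $P\in A'$ and $Q\in A''$, and consider the lines in a fixed direction perpendicular to $PQ$. If such a line misses $A'$, its chord in $B(P,s)$ is vacant. If it meets $A'$, it has a vacant segment of length $s$ beyond each of its two extreme points in $A'$. In both cases its vacant length is at least the length of that chord. The same holds for $B(Q,x)$.

The two chords are concentric, so the vacant length is at least the length of their union. Integrating over the lines, the cost is at least $V(s,x;|P-Q|)$. This is at least $V(s,x;y)$, because $V$ is non-decreasing in its last argument.\QED

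\bigskip
For $q\ge3$ put $r(i|j)=\min_{k\ne i,j}D(i,k)$.

\head{Lemma 4.3.} {\sl If $r(i|j)<r(j|i)$, then $i\succ j$.}

\head{Proof of Lemma 4.3.} Let $r=r(i|j)$. For small $\e$, the set $\{0\}\cup\{|\xi|\ge r+\e\}$ has $N_i>N_j$. So $E(i,j)\le\om r^d$.

Colourings that use only $i$ and $j$ contribute equally to $N_i$ and $N_j$. Hence a test set with $N_j>N_i$ has a colouring with sea $j$ that uses a third colour. Apply Lemma 4.1 with $h_j=0$, $h_i=\e_0$, and $h_k=r+\e_0$ for the other colours, where $\e_0=\min(D(i,j),r(j|i)-r)$. This gives $E(j,i)\ge\om(r+\e_0)^d$.\QED

\head{4.2. Proof of Theorem 1.3.} (I) The case $q=2$ is symmetric. For $q\ge3$, number the types so that $D(1,2)=a$ and $r(1|2)<r(2|1)$. Then $\Lx=\{1\}$, and Lemma 4.3 gives $1\succ k$ for every $k\ne1$.

(II) Let $i\in\Lx$ and $j\notin\Lx$. Let $r<r'$ be the first entries in which their lists differ; then $r<b\le\kappa a$. The set $\{0\}\cup\{|\xi|\ge r+\e\}$ shows that $E(i,j)\le\om r^d$.

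A test set with one island, at distance $t$ from the sea, has $N_k=\sharp\{l:D(k,l)<t\}$. So $N_j>N_i$ forces $t>r'$, and then the cost is at least $\om r'^d$ by Lemma 4.1. A test set with two or more islands has cost at least $V(a,a;a)=\om(\kappa a)^d$ by Lemma 4.2. Hence $i\succ j$.

For sharpness take $\kappa a<r<b<\min(2,\kappa')a$. Let $D=a$ on the pairs $13$, $14$, $25$, $26$, $56$, let $D=r$ on the pairs $12$, $15$, $16$, and let $D=b$ on the rest. Then $\Lx=\{1\}$. Take two points at distance $a+\e$, and a sea consisting of all other points at distance at least $a+\e$ from both. This set has $N_2=9$ and $N_1=7$, so $E(2,1)\le\om(\kappa a)^d$.

The substitution $1\mapsto2$, $3\mapsto5$, $4\mapsto6$ injects the colourings with sea 1 that use only $1,3,4$ into the colourings with sea 2. So $N_1>N_2$ requires a colouring with sea 1 that uses one of $2,5,6$. Lemma 4.1, with $h=0$ on $\{1,3,4\}$ and $h=r$ on $\{2,5,6\}$, gives $E(1,2)\ge\om r^d$. Thus $2\succ1$.\QED

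\head{4.3. Proof of Theorem 1.2.} The lists of two types $i,j$ compare in the same way after their common entry $D(i,j)$ is deleted. If the shortened lists are equal, then for $q\le4$ a transposition or a double transposition is a symmetry exchanging $i$ and $j$. So the types in $\Lx$ are equivalent. If the first entries of the shortened lists differ, Lemma 4.3 applies. This settles $q\le3$.

Let $q=4$. Every type eliminated by Lemma 4.3 is unstable, and no type in $\Lx$ is eliminated by it. It remains to compare two types, say 1 and 2, that are not eliminated, where 1 has the smaller list. Write
\[s=D(1,2),\quad t=D(3,4),\quad x=D(1,3)\le y=D(1,4).\]
The shortened list of type 2 consists of $x$ and a number greater than $y$. Exchanging 3 and 4 if necessary when $x=y$, we are in one of Cases A and B below.

In each case we write $N_1-N_2=N_1^*-N_2^*$, where $N_i^*$ counts colourings of a special kind. Let $e_i$ be the infimum of the costs of test sets with $N_i^*>0$. Then $E(1,2)\ge e_1$ and $E(2,1)\ge e_2$. Moreover, $e_1<e_2$ implies $1\succ2$, and $e_2<e_1$ implies $2\succ1$.

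\medskip
{\it Case A: $D(2,3)=x$ and $v=D(2,4)>y$.} Let $N_i^*$ count the colourings that use colour 4. The others cancel under the exchange of 1 and 2. Put $t'=\min(t,y-x)$. Then
\[e_1\le\om\big[t'^d+y^d-(y-x)^d\big].\]
To see this, give colour 4 to the origin and colour 1 to $\{|\xi|\ge y+\e\}$. If $y>x+t$, also add the shell $\{t+\e\le|\xi|\le y-x\}$ with colour 3.

Now take a colouring with sea 2 and a point of colour 4 at the origin. Apply Lemma 4.1 with
\[h_2=0,\quad h_1=\e_0=\min(s,x,v-y),\quad h_3=x,\quad h_4=x+t'.\]
The classes $A_1$ and $A_2$ are farther than $y$ and $y+\e_0$ from the origin, respectively. So $\{\varphi>\lambda\}$ contains $B(0,y+\e_0-\lambda)$ for $\lambda<x$. For $x\le\lambda<x+t'$ it contains $B(0,x+t'-\lambda)$. By \eqref{iso},
\[e_2\ge\om\big[t'^d+(y+\e_0)^d-(y+\e_0-x)^d\big]>e_1,\]
since $d\ge2$. Thus $1\succ2$.

\medskip
{\it Case B: $D(2,4)=x<y<u=D(2,3)$.} Type 2 is not eliminated by type 4, so $\min(s,u)\le\min(y,t)$. As $u>y$, this means $s\le y$ and $s\le t$. Every collection \eqref{exc} satisfies these inequalities too, and they are all we use below.

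Let $N_i^*$ count the colourings in which some points of colours 1 and 4 are at distance at most $u$. The others are the colourings for the collection with $D(1,4)$ raised to $u$. They cancel under its symmetry $(12)(34)$. We have $\overline D(1,4)=\min(y,s+x)$ and $\overline D(2,3)=\min(u,s+x)$. With $V=V(s,x;y)$, we claim that
\begin{equation}\label{caseB}
\begin{gathered}
\om\min(y,s+x)^d\le e_1\le\om y^d,\\
\min\big(V,\ \om\min(u,s+x)^d\big)\le e_2\le V.
\end{gathered}
\end{equation}
The upper bound for $e_1$ comes from a single point of colour 4. The one for $e_2$ comes from points of colours 1 and 4 at distance $y+\e$, in holes of radii $s+\e$ and $x+\e$. The lower bound for $e_1$ is Lemma 4.1. For $e_2$, use Lemma 4.1 if colour 3 is present and Lemma 4.2 if it is not.

Note that $V\le\om(s^d+x^d)<\om(s+x)^d$. If $V<\om y^d$, then \eqref{caseB} gives $e_2<e_1$, so $2\succ1$. If $V>\om y^d$, then $y<s+x$ and $e_1<e_2$, so $1\succ2$. If $V=\om y^d$, type 1 is unstable by Lemma 4.4 below. When $s=y$ we have $V>\om y^d$. So type 1 loses exactly when \eqref{exc} holds.

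\medskip
If $\Dm$ is not exceptional, we have shown that every type outside $\Lx$ is unstable. This proves (I). Under \eqref{exc}, type 1 is unstable. If $s<t$, Lemma 4.3 gives $1\succ3$ and $2\succ4$, so only type 2 remains. If $s=t$, then $(14)(23)$ is a symmetry, so $\St(z)=\{2,3\}$. The set $\Lx$ is read off from the lists. This proves (II).\QED

\head{4.4. The borderline case.} Here the two costs are equal, and the prefactors decide.

\head{Lemma 4.4.} {\sl In Case B, suppose $V(s,x;y)=\om y^d=:E$. Then $f_2>f_1$ for large $z$.}

\head{Proof of Lemma 4.4.} Here $y<s+x$, and $e_1=e_2=E$ by \eqref{caseB}. Define $K_i^*$ like $K_i$, with $N_i^*$ in place of $N_i$. Fix a large $n$ and put $T_i=\sum_{[\g]}^nK_i^*(\g)$. By Lemma 3.3, it suffices to prove
\begin{equation}\label{tie}
T_1\le(1+o(1))\,ze^{-zE},\qquad T_2\ge(2-o(1))\,ze^{-zE}.
\end{equation}

Fix a small $\delta\le s+x-y$. A colouring counted in $T_1$ has a point $P$ of colour 4. Suppose it also has a point $P'$ of colour $k$, where either $k\in\{2,3\}$, or $k=4$ and $|P-P'|\ge\delta$. Use Lemma 4.1 with $(h_1,h_2,h_3,h_4)=(0,s,x,y)$. In each case $|P-P'|+h_k\ge y+\delta$. So for $\lambda<\delta/2$, the set $\{\varphi>\lambda\}$ contains $B(P,y-\lambda)$ and a disjoint ball of radius $\delta/2$ inside $B(P',h_k-\lambda)$. By \eqref{iso}, every completion has cost at least $E+c'$, for a constant $c'>0$. By Lemma 3.1, such colourings contribute $o(e^{-zE})$.

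In the remaining colourings, colour 4 occupies a set $Y\subset X$ of diameter less than $\delta$. All other points have colour 1 and are farther than $y$ from $Y$. Choose the translate of $\g$ for which the lexicographically first point of $Y$ lies in the block at the origin. All these contours lie in one fixed cube. Requiring its blocks outside $\og$ to be full changes probabilities by a factor $1+o(1)$, and makes the events $\cB_\g$ disjoint. So the contribution is at most $1+o(1)$ times the expected number of such sets $Y$.

Singletons contribute $ze^{-zE}$. A larger $Y$ is determined by a diametral pair $P,P'$, since $Y=X\cap\overline{B(P,r)}$ with $r=|P-P'|$. The set $(B(P,y)\cup B(P',y))\setminus\overline{B(P,r)}$ is then vacant. For small $\delta$ its volume is at least $E+c''r$, with $c''>0$. These sets contribute
\[O\Big(z^2e^{-zE}\int_{\R^d}e^{-c''z|\xi|}\,d\xi\Big)=O\big(z^{2-d}e^{-zE}\big),\]
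which proves the first bound in \eqref{tie}.

For the second bound, take $P\in X$ in the block at the origin and $Q\in X$ with $y<|P-Q|\le u$. Require that no other point of $X$ lie in $\overline{B(P,s)}\cup\overline{B(Q,x)}$. Give $P$ colour 1, $Q$ colour 4, and all other points colour 2. With conditional probability $1-o(1)$, all blocks of a fixed large cube that miss these balls are full. The union of the balls has diameter at most $3b<1$. So there is then exactly one contour, of size at most $4^d$, and the colouring is counted in $T_2$.

Let $\om'$ be the volume of the unit ball in $\R^{d-1}$. Moving a ball of radius $s$ by $r-y$ sweeps the volume $\om's^{d-1}(r-y)$, so $V(s,x;r)\le E+\om's^{d-1}(r-y)$. Therefore
\[T_2\ge(1-o(1))\,z^2\int_y^ud\om\,r^{d-1}e^{-zV(s,x;r)}\,dr\ge(1-o(1))\,\frac{d\om\,y^{d-1}}{\om's^{d-1}}\,ze^{-zE}.\]
Since $y\ge s$ and $d\om\ge2\om'$, the second bound follows.\QED

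\section{Contact graphs and undecidability}

The {\it contact graph} of a test set has the clusters as vertices, two of them being joined if their distance is at most $b$. In this section we determine which graphs occur, and deduce Theorem 1.1(III) and Theorem 1.4. We return to the original unit of length.

\head{5.1. Realization of graphs.} In dimension at least 3 every connected graph occurs. In the plane, for $b\le\sqrt2\,a$, only planar graphs do.

\head{Lemma 5.1.} {\sl Let $F$ be a finite connected simple graph with a root and with numbers $r_e>a$ on its edges. If $d=2$, assume $F$ is planar. Then there is a test set whose clusters correspond to the vertices of $F$, the sea to the root, such that clusters joined by an edge $e$ are at distance $r_e$ and all other pairs are at distance greater than $b$.}

\head{Proof of Lemma 5.1.} Draw $F$ in $\R^d$ with straight edges and no crossings; for $d=2$ use F\'ary's theorem, with the root on the outer face. Add the complement of a large ball, and join it to the root by a polygonal path avoiding the rest of the drawing. Cut each edge at its midpoint. The closed pieces belonging to two different vertices meet only at such a midpoint, and near it they are collinear segments. Dilate the picture by a large factor, and remove an open segment of length $r_e$ from the middle of each edge $e$.\QED

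\head{Lemma 5.2.} {\sl If $d=2$ and $b\le\sqrt2\,a$, every contact graph is planar.}

\head{Proof of Lemma 5.2.} For each edge choose a closest pair of points in the two clusters. Add finitely many points of the test set, so that the chosen points of each cluster form a non-empty set connected by steps of length at most $a$. Join two chosen points if the closed disc having them as a diameter contains no other chosen point. This is the Gabriel graph. It has no crossings, because a convex quadrilateral has an angle of at least $\pi/2$.

By induction on the distance, chosen points at distance at most $a$ are joined by a path with edges of length at most $a$. So each cluster spans a connected subgraph. A closest pair $P,Q$ is an edge of the Gabriel graph. Otherwise a third point $\xi$ would satisfy $|\xi-P|^2+|\xi-Q|^2\le|P-Q|^2\le2a^2$. It would then belong to the cluster of $P$, say, and be closer to $Q$ than $P$ is. Thus the contact graph is a minor of a planar graph.\QED

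\head{Proof of Theorem 1.1(III).} A symmetry mapping $i$ to $j$ gives $i\approx j$. For the converse we follow the argument of Lov\'asz \cite{L}. Let $i\approx j$. For a partition $\pi$ of the set of types, let $n_k(\pi)$ count the maps $\sigma$ from this set to itself that are constant on the parts of $\pi$ and satisfy $\sigma(i)=k$ and $D(\sigma(l),\sigma(l'))\le D(l,l')$ for all $l,l'$.

Apply Lemma 5.1 to the complete graph on the parts, rooted at the part containing $i$. Let $r_e$ slightly exceed the least diameter between the two parts joined by $e$. The resulting test set has $N_k=n_k(\pi)$. Hence $n_i(\pi)=n_j(\pi)$ for every $\pi$. By M\"obius inversion over partitions, the numbers of injective such maps also agree for $k=i$ and $k=j$.

The identity is one for $k=i$. So some permutation maps $i$ to $j$ and increases no diameter. It preserves the sum of all diameters, so it is a symmetry.\QED

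\head{5.2. Proof of Theorem 1.4.} Let $\times$ be the categorical product of graphs, for which $\hom(J,G\times H)=\hom(J,G)\hom(J,H)$. Put
\[G_1=(G\times G)\sqcup(H\times H),\qquad G_2=(G\times H)\sqcup(G\times H).\]
For a connected graph $J$,
\begin{equation}\label{sq}
\hom(J,G_1)-\hom(J,G_2)=\big(\hom(J,G)-\hom(J,H)\big)^2.
\end{equation}
Since $\hom$ is multiplicative over the components of $J$, we have $\hom(J,G_1)\ge\hom(J,G_2)$ for all $J$.

For $k=1,2$ add to $G_k$ a new vertex, named $k$, joined to all its vertices. The types are the $4n^2+2$ vertices of these two disjoint graphs. Define $\Dm(G,H)$ by $D=3$ for joined types and $D=4$ otherwise. A colouring of a test set is then an assignment of types to clusters under which neighbours in the contact graph receive equal or joined types.

Let $l$ be a vertex of $G_k$. Recolouring the sea from $l$ to $k$ is an injection on colourings, so $N_k\ge N_l$. For one island at distance 4 from the sea, $N_k=2n^2+1$ and $N_l\le n^2+1$. By Lemma 3.4, $\St(z)\subseteq\{1,2\}$.

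Now let $A$ be any test set. Let $F$ be the component of the sea in its contact graph, with the sea deleted. Let $\nu\ge1$ be the number of colourings of the other components. Classify the colourings with sea $k\in\{1,2\}$ by the set $W$ of vertices of $F$ whose colour is not $k$, and by the set $S$ of edges of $F[W]$ with equal colours at both ends. This gives
\begin{equation}\label{hom}
N_k(A)=\nu\sum_W\ \sum_S\hom\big(F[W]/S,\ G_k\big).
\end{equation}
Here $F[W]/S$ is obtained by contracting the edges of $S$ and keeping all other edges; if a loop results, the term vanishes. It follows that $N_1\ge N_2$.

Suppose $d=2$ and $G,H$ are quantum isomorphic. Since $4\le3\sqrt2$, Lemma 5.2 shows that all graphs $F[W]/S$ are planar. By (F2), \eqref{sq} and \eqref{hom}, $1\approx2$. The same conclusion holds for $d\ge3$ if $G,H$ are isomorphic. In these cases $\St(z)=\{1,2\}$.

Otherwise, by (F1) or (F2), there is a connected simple graph $J$, planar if $d=2$, with $\hom(J,G)\ne\hom(J,H)$. Attach a pendant root to $J$, and apply Lemma 5.1 with all $r_e=4$. The resulting test set has $F=J$. The term of \eqref{hom} with $W$ the whole vertex set and $S=\varnothing$ is strictly larger for $k=1$ than for $k=2$. So $1\not\approx2$, and Lemma 3.4 gives $\St(z)=\{1\}$.

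Assertion (I) now follows from (F3), as graphs of different orders are not quantum isomorphic. For (II), take the 24-vertex graphs from (F3), so that $q=2306$. A symmetry mapping 1 to 2 would map $G_1$ isomorphically onto $G_2$. By \eqref{sq} and (F1), $G$ and $H$ would then be isomorphic, which they are not.\QED

\section{Appendix: polymer expansions}

The number of contours of size $n$ containing a given block is at most exponential in $n$. So for $\tau\ge\tau_0(d)$,
\begin{equation}\label{A0}
\sum_{\g\ni0}|\g|^de^{|\g|}e^{-\tau|\g|/2}\le e^{-\tau/4}<\tfrac12.
\end{equation}
Parts (a) and (b) of the next theorem are standard consequences of the Koteck\'y--Preiss theorem \cite{KP}; see also \cite[Chapters 5 and 7]{FV}.

\head{Theorem 6.1.} {\sl Let $\tau\ge\tau_0(d)$, and let $w,w'$ be translation-invariant weights with values in $[0,e^{-\tau|\g|/2}]$.

{\rm(a)} There is a number $f(w)$ such that, for every finite $W\subset\Z^d$,
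\begin{equation}\label{A1}
\big|\log\Xi(W;w)-f(w)|W|\big|\le|\p W|,\qquad0\le f(w)\le\sum_{\g\ni0}w(\g).
\end{equation}

{\rm(b)} As $W\nearrow\Z^d$, the distribution of compatible families with weights $w$ converges to a translation-invariant, exponentially mixing distribution. In finite and infinite volume, each $\g$ is present with probability at most $w(\g)$.

{\rm(c)} With sums over translation classes of contours,
\begin{equation}\label{A2}
\Big|f(w)-f(w')-\sum_{[\g]}(w-w')(\g)\Big|\le3^de^{-\tau/4}\sum_{[\g]}|\g|\,|(w-w')(\g)|.
\end{equation}}

\head{Proof of Theorem 6.1(c).} Put $w_t=w'+t(w-w')$. The derivative of $\log\Xi(W;w_t)$ in $t$ is $\sum_\g(w-w')(\g)\,\pi_t(\g)$. Here $\pi_t(\g)$ is the probability that all contours of the random family are compatible with $\g$. By (b) and \eqref{A0}, $0\le1-\pi_t(\g)\le3^d|\g|e^{-\tau/4}$. Integrate over $t\in[0,1]$, divide by $|W|$, and let $W$ run through growing cubes.\QED

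\begin{thebibliography}{99}\small
\bibitem{A} A. Atserias, L. Man\v cinska, D. E. Roberson, R. \v S\'amal, S. Severini, A. Varvitsiotis. Quantum and non-signalling graph isomorphisms. {\it J. Combin. Theory Ser. B} {\bf136} (2019); arXiv:1611.09837.
\bibitem{BCW} J. Bausch, T. S. Cubitt, J. D. Watson. Uncomputability of phase diagrams. arXiv:1910.01631.
\bibitem{BKL} J. Bricmont, K. Kuroda, J. L. Lebowitz. The structure of Gibbs states and phase coexistence for non-symmetric continuum Widom Rowlinson models. {\it Z. Wahrsch. Verw. Gebiete} {\bf67} (1984), 121--138.
\bibitem{BS} J. Bricmont, J. Slawny. Phase transitions in systems with a finite number of dominant ground states. {\it J. Stat. Phys.} {\bf54} (1989).
\bibitem{CMY} J.-Y. Cai, A. Maran, B. Young. Planar graph homomorphisms: a dichotomy and a barrier from quantum groups. arXiv:2601.23198.
\bibitem{CCK} J. T. Chayes, L. Chayes, R. Koteck\'y. The analysis of the Widom--Rowlinson model by stochastic geometric methods. {\it Comm. Math. Phys.} {\bf172} (1995).
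\bibitem{FV} S. Friedli, Y. Velenik. {\it Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
\bibitem{GH} H.-O. Georgii, O. H\"aggstr\"om. Phase transition in continuum Potts models. {\it Comm. Math. Phys.} {\bf181} (1996), 507--528.
\bibitem{KP} R. Koteck\'y, D. Preiss. Cluster expansion for abstract polymer models. {\it Comm. Math. Phys.} {\bf103} (1986), 491--498.
\bibitem{L} L. Lov\'asz. Operations with structures. {\it Acta Math. Acad. Sci. Hungar.} {\bf18} (1967), 321--328.
\bibitem{MR} L. Man\v cinska, D. E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. {\it Proc. FOCS} 2020; arXiv:1910.06958.
\bibitem{MSS} A. Mazel, Yu. Suhov, I. Stuhl. A classical WR model with $q$ particle types. arXiv:1311.0020. Our references to its statements are to the arXiv text.
\bibitem{MSSZ} A. Mazel, Yu. Suhov, I. Stuhl, S. Zohren. Dominance of most tolerant species in multi-type lattice Widom--Rowlinson models. arXiv:1403.5825.
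\bibitem{PS} S. A. Pirogov, Ya. G. Sinai. Phase diagrams of classical lattice systems. {\it Theor. Math. Phys.} {\bf25} (1975) and {\bf26} (1976).
\bibitem{R} D. Ruelle. Existence of a phase transition in a continuous classical system. {\it Phys. Rev. Lett.} {\bf27} (1971), 1040.
\bibitem{RL} L. K. Runnels, J. L. Lebowitz. Phase transitions of a multicomponent Widom--Rowlinson model. {\it J. Math. Phys.} {\bf15} (1974), 1712.
\bibitem{Sl} W. Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. {\it J. Amer. Math. Soc.} {\bf33} (2020).
\bibitem{T} \'A. Tim\'ar. Boundary-connectivity via graph theory. {\it Proc. Amer. Math. Soc.} {\bf141} (2013); arXiv:0711.1713.
\bibitem{WR} B. Widom, J. S. Rowlinson. New model for the study of liquid-vapor phase transitions. {\it J. Chem. Phys.} {\bf52} (1970), 1670.
\bibitem{Z} M. Zahradn\'\i k. An alternate version of Pirogov--Sinai theory. {\it Comm. Math. Phys.} {\bf93} (1984), 559--581.
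\end{thebibliography}
\end{document}
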